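\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[A critical continuation criterion for the Landau equation]{A critical continuation criterion for the Landau equation with very soft and Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the spatially inhomogeneous Landau equation with $\gamma\in[-3,-2]$, we prove that a solution can be continued while one quantity stays bounded uniformly in $t$ and $x$: its scale-critical $L^{3/(5+\gamma)}_v$ norm. No additional bound on the mass or on any other moment is assumed. If $\gamma<-2$ and the initial data decays exponentially, the weak Lebesgue norm is enough. For $\gamma=-2$, the criterion is a bound on the mass density alone.
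\end{abstract}

\maketitle

\section{Introduction}

The Landau equation governs the density $f(t,x,v)\ge0$ of a collisional plasma, where $t\geq 0$ and $x,v\in\R^3$. It has the form
\begin{equation}\label{e:landau}
\partial_tf+v\cdot\nabla_xf=Q(f,f):=\nabla_v\cdot\int_{\R^3}a(v-w)\big[f(w)\nabla f(v)-f(v)\nabla f(w)\big]\dd w,
\end{equation}
with $a(z)=|z|^{\gamma+2}(I-|z|^{-2}z\otimes z)$. We treat the very soft potentials $\gamma\in[-3,-2]$, which include the Coulomb case $\gamma=-3$.

Smooth solutions are global near a Maxwellian \cite{Guo}. For large data, it is unknown whether they can blow up in this range of $\gamma$, although singularities were recently constructed for $\gamma\in(\sqrt3,2]$ \cite{BCG}. One therefore looks for continuation criteria. Henderson, Snelson and Tarfulea \cite{HST2} showed that it is enough to bound, uniformly in $t$ and $x$, the mass density $\int f\dd v$ and the $L^q_v$ norm for some $q>3/(3+\gamma)$, with $q=\infty$ if $\gamma=-3$. Snelson and Solomon \cite{SS} lowered the exponent to any number larger than
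\[
p:=\frac3{5+\gamma}.
\]
For data with Gaussian decay, their criterion asks for uniform bounds on
\begin{equation}\label{e:SS}
\int f\dd v,\qquad\int|v|^sf\dd v,\qquad\|f\|_{L^{p+\delta}_v}\qquad\text{for some }s,\delta>0.
\end{equation}
For polynomially decaying data, they use the mass and a weighted $L^{p+\delta}_v$ norm. More recently, Golding, Henderson and Silvestre \cite[Theorem 1.3]{GHS}, extending \cite{GH}, removed the mass bound at the price of pointwise control. They proved that, for continuous data with fast enough polynomial decay, a finite maximal time of existence $T_*$ forces
\begin{equation}\label{e:GHS}
\int_0^{T_*}\|\vv^{3+\gamma}f(t)\|_{L^\infty_{x,v}}\dd t=\infty.
\end{equation}

The $L^\infty_{t,x}L^p_v$ norm is invariant under the scaling $f\mapsto r^{5+\gamma}f(r^2t,r^3x,rv)$, which also preserves the size of the diffusion matrix. In this sense $p$ is critical, and the proof in \cite{SS} relies on $\delta>0$. We show that one can take $\delta=0$ in \eqref{e:SS} and discard the other two conditions.

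\subsection{Main results}

Throughout, $m$ is a fixed exponent that is sufficiently large in terms of $\gamma$.

\begin{definition}\label{d:sol}
A classical solution on $[0,T]$ is a continuous function $f:[0,T]\times\R^6\to[0,\infty)$ such that $\vv^mf$ is bounded, the derivatives $\nabla_vf$, $D_v^2f$, $(\partial_t+v\cdot\nabla_x)f$ are continuous for $t>0$, and \eqref{e:landau} holds for $t>0$.
\end{definition}

The solutions given by the local theory \cite{HST2} are of this kind. The bound on $\vv^mf$ is only used qualitatively. As in \cite{SS}, we assume that $f_{\rm in}=f(0,\cdot,\cdot)$ satisfies, for some $\ell,\rho,C_0>0$,
\begin{equation}\label{e:data}
f_{\rm in}\ge\ell\ \text{ in }\R^3\times B_\rho,\qquad f_{\rm in}\le C_0\vv^{-m}.
\end{equation}

\begin{theorem}\label{t:strong}
Let $\gamma\in[-3,-2]$, and let $f$ be a classical solution on $[0,T]$ whose initial data satisfies \eqref{e:data}. If
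\[
\|f(t,x,\cdot)\|_{L^p(\R^3)}\le P\qquad\text{for all }(t,x)\in[0,T]\times\R^3,
\]
then $f\le C\vv^{-m}$, where $C$ depends only on $\gamma,m,\ell,\rho,C_0,P$ and $T$.
\end{theorem}

With faster initial decay, the conditional assumption can be weakened further.

\begin{theorem}\label{t:weak}
Let $\gamma\in[-3,-2)$, and let $f$ be a classical solution on $[0,T]$ whose initial data satisfies \eqref{e:data} and $f_{\rm in}\le C_0e^{-\mu|v|}$ for some $\mu>0$. If
\[
\sup_{\kappa>0}\kappa\,|\{v:f(t,x,v)>\kappa\}|^{1/p}\le P\qquad\text{for all }(t,x)\in[0,T]\times\R^3,
\]
then $f\le C\vv^{-m}$, where $C$ depends only on $\gamma,m,\ell,\rho,C_0,\mu,P$ and $T$.
\end{theorem}

Both conclusions are incompatible with \eqref{e:GHS}, so we obtain:

\begin{corollary}\label{c:cont}
Let $\gamma\in[-3,-2]$, and let $f$ be a classical solution with data satisfying \eqref{e:data} and maximal time of existence $T_*<\infty$. Then
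\[
\limsup_{t\nearrow T_*}\ \sup_{x\in\R^3}\|f(t,x,\cdot)\|_{L^p(\R^3)}=\infty.
\]
If $\gamma<-2$ and $f_{\rm in}$ decays exponentially in $v$, the same holds with $L^{p,\infty}$ in place of $L^p$.
\end{corollary}

Since $L^1\cap L^{p+\delta}\subset L^p$, this improves both criteria of \cite{SS}. It is of a different type from \eqref{e:GHS}, and neither hypothesis dominates the other. To see what is gained, let $\gamma=-3$, and consider a spike of height $(T_*-t)^{-1}$ and velocity width $(T_*-t)^{1/2}$, or a profile bounded by $C|v-v_*(t,x)|^{-2}$. Such singularities are compatible with \cite{SS} and \cite{GHS}, but they are excluded by Theorems \ref{t:strong} and \ref{t:weak} respectively.

Because our bounds are uniform, they also reach slightly below the critical exponent.

\begin{corollary}\label{c:super}
Given $\gamma,m,\ell,\rho,C_0,P$ and $T$, there is $\eps>0$ such that Theorem \ref{t:strong} remains true with $L^{p-\eps}$ in place of $L^p$.
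\end{corollary}

Here $\eps$ depends on $P$, so this is not a continuation criterion in a fixed supercritical space. The natural final goal is a criterion involving only hydrodynamic quantities. We achieve it for $\gamma=-2$, where $p=1$. For $\gamma<-2$ we do not prove it, and we do not claim that $p$ is optimal.

\subsection{Comparison with homogeneous Landau}

Solutions independent of $x$ do not blow up, by the monotonicity of the Fisher information \cite{GS}. See \cite{GGL} for Coulomb data in weighted $L^{3/2}$. This monotonicity is not available for \eqref{e:landau}. In the homogeneous setting, Prodi--Serrin conditions $f\in L^r_tL^q_v$ with $2/r+3/q=5+\gamma$ were studied in \cite{ABDL}, and \cite{SS} asks for inhomogeneous versions. Corollary \ref{c:cont} provides the endpoint $r=\infty$. It plays the role of the Escauriaza--Seregin--\v Sver\'ak theorem \cite{ESS} for the Navier--Stokes equations.

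\subsection{Proof ideas}

At the critical exponent, nothing becomes small under rescaling, and the diffusion matrix $\bar a=a*f$ need not be bounded. The proof has four parts.

\begin{enumerate}
\item We prove an $\eps$-regularity theorem whose constants are polynomial in the ellipticity. It uses the truncated entropy introduced for the homogeneous equation in \cite{GGIV} and localized in \cite{GIJV}. The gain of integrability comes from the Kolmogorov kernel, as in \cite{PP}.

\item Near a point where $f$ is very large, $f$ must therefore concentrate at many scales. A weak Harnack inequality, proved by the method of Guerand and Imbert \cite{GI}, carries each concentration to the same $(t,x)$, where it adds a definite amount to $\tr\bar a$. On the other hand, a large $\tr\bar a$ implies regularity. This counting of scales is inspired by work on the Navier--Stokes equations \cite{Tao,BP1}.

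\item The Harnack constant deteriorates quickly with the ellipticity ratio, which could grow from one scale to the next. The main new estimate, Proposition \ref{p:holder}, prevents this. It says that velocity averages of $f$ are H\"older continuous, with an exponent independent of the ellipticity and a constant polynomial in it. The reason is that, along \emph{most} free trajectories through \emph{any} given $(t,x)$, the matrix $\bar a$ is close to a function of time alone.

\item The local theory requires a lower bound on $f$ and decay at large velocities. We prove the two together, using positive moments of $f$ and moments of $f^{-q}$.
\end{enumerate}

\subsection{Notation}

We write $\vv=\sqrt{1+|v|^2}$, $z=(t,x,v)$ and $\T=\partial_t+v\cdot\nabla_x$. Unlabelled derivatives act in $v$. We set
\[
\sigma=-\gamma-2\in[0,1],\qquad\nu=5+\gamma=3-\sigma\in[2,3],
\]
so that $1-1/p=\sigma/3$. Let $X=L^{p,\infty}(\R^3)$ if $\sigma>0$, and $X=L^1(\R^3)$ if $\sigma=0$. When $\sigma>0$ we fix $p_1\in(1,p)$. The kinetic cylinders are
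\[
Q_r(z_0)=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\},
\]
and $Q_r=Q_r(0)=D_r\times B_r$, where $D_r=(-r^2,0]\times B_{r^3}$. The function
\[
f^{z_0,r}(t,x,v)=r^\nu f(t_0+r^2t,\,x_0+r^3x+r^2tv_0,\,v_0+rv)
\]
solves \eqref{e:landau} whenever $f$ does, and this rescaling preserves $X$ norms. Velocity averages are denoted $f_\phi(t,x)=\int f\phi\dd v$. We fix a radial $\xi\in C_c^\infty(B_1)$ with $0\le\xi\le1$ and $\xi=1$ in $B_{1/2}$.

We write $A\lesssim B$ for $A\le CB$. In Sections \ref{s:prelim}--\ref{s:holder}, constants depend only on $\gamma$ unless stated otherwise. The parameter $K$ is always at least $2$, so constants can be absorbed into $K^C$.

\subsection{Outline of the paper}

Section \ref{s:prelim} collects standard tools. Sections \ref{s:local}, \ref{s:holder} and \ref{s:critical} carry out parts (1)--(3) above. Section \ref{s:tails} contains the moment estimates, and Section \ref{s:global} proves the main results.

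\section{Preliminaries}\label{s:prelim}

\subsection{Coefficient bounds}

Let $b=\nabla\cdot a=-2|z|^\gamma z$, and put $\bar a[g]=a*g$, $\bar b[g]=b*g$ and $\bar c[g]=-\nabla\cdot\bar b[g]$. Thus $\bar c[g]=2(\gamma+3)|\cdot|^\gamma*g$ if $\gamma>-3$, and $\bar c[g]=8\pi g$ if $\gamma=-3$. We omit the argument when $g=f$. Then
\begin{equation}\label{e:forms}
Q(f,f)=\nabla\cdot(\bar a\nabla f-\bar bf)=\bar a:D^2f+\bar cf=\partial_{ij}(\bar a_{ij}f)-2\nabla\cdot(\bar bf).
\end{equation}
We also define
\[
u=|\cdot|^{-\sigma}*f=\tfrac12\tr\bar a,\qquad u_\delta=(|\cdot|^{-\sigma}\one_{B_\delta})*f,\qquad B=1+u+|\bar b|.
\]
Note that $0\le\bar a\le uI$, and that for unit vectors $e$,
\begin{equation}\label{e:line}
e\cdot a(v-w)e=|v-w|^\gamma\operatorname{dist}(w,v+\R e)^2.
\end{equation}

\begin{lemma}\label{l:coeff}
Let $f\ge0$ and $\|f\|_X\le P$.
\begin{enumerate}
\item[(a)] $\int_Ef\lesssim P|E|^{\sigma/3}$ for measurable $E$. In particular, each dyadic annulus centered at $v$ contributes at most $CP$ to $u(v)$.
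\item[(b)] $\|u_\delta\|_{L^q}\le C_qP\delta^{3/q}$ for $2\le q<\infty$.
\item[(c)] $\|\bar b\|_{L^{3,\infty}}+\|\bar c\|_{L^{3/2,\infty}}\lesssim P$. Also $|\bar b[f\wedge\kappa]|+\bar c[f\wedge\kappa]\lesssim\kappa+P$ for $\kappa>0$.
\item[(d)] If $\sigma>0$ and $\delta\le1$, then $\int fu_\delta\lesssim P^2\delta^c$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is H\"older's inequality. Part (b) and the first bound in (c) are Young's inequality in Lorentz spaces. For the second bound in (c), use $f\wedge\kappa\le\kappa$ where $|v-w|\le1$, and sum (a) over the remaining annuli. For (d), use (b) together with $\|f\one_{f>P}\|_{L^{p_1}}+\|f\one_{f\le P}\|_{L^2}\lesssim P$.
\end{proof}

The embedding $\dot H^1(\R^3)\subset L^{6,2}(\R^3)$ gives
\begin{equation}\label{e:hardy}
\int V\phi^2\dd v\lesssim\|V\|_{L^{3/2,\infty}}\int|\nabla\phi|^2\dd v.
\end{equation}

Testing the last form in \eqref{e:forms} against $\psi$, and using that $b$ is odd, we get
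\begin{equation}\label{e:weak}
\Big|\int Q(f,f)\psi\dd v\Big|\lesssim\iint\frac{f(v)f(w)}{|v-w|^\sigma}\Big(|D^2\psi(v)|+\frac{|\nabla\psi(v)-\nabla\psi(w)|}{|v-w|}\Big)\dd v\dd w.
\end{equation}

For Lipschitz $W$, we understand $\bar a:D^2W$ as $\nabla\cdot(\bar a\nabla W)-\bar b\cdot\nabla W$. If $W\ge0$ and $0\le\psi\in C_c^2$, then
\begin{equation}\label{e:ibp}
\int\psi\,\bar a:D^2W\dd v\le-\int\big(2\bar a\nabla\psi\cdot\nabla W+W\bar a:D^2\psi\big)\dd v.
\end{equation}
Indeed, the left side equals $\int W(\bar a:D^2\psi+2\bar b\cdot\nabla\psi-\bar c\psi)$. Drop the last term, and integrate the middle one by parts using $\bar b=\nabla\cdot\bar a$.

\subsection{Linear estimates}

The coefficients of a classical solution are bounded, so the comparison principle applies to it (penalize with $\eps e^{Ct}(1+|x|^2+|v|^2)$). In particular, if $u+\bar c\le\Lambda$ between the times $s$ and $t$, then
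\begin{equation}\label{e:linear}
\|\omega f(t)\|_{L^\infty}\le e^{C\Lambda(t-s)}\|\omega f(s)\|_{L^\infty}\qquad\text{for }\omega=1,\ \vv^m,\ e^{\mu\vv},
\end{equation}
with $C$ depending on $\omega$.

Let $\Gamma S$ be the solution of $(\T-\Delta)g=S$ with zero initial data, on a time interval of length at most $2$. The kernel of $\Gamma$ is Kolmogorov's strictly positive Gaussian. At time lag $t$, its $L^s$ norm is $Ct^{-6(1-1/s)}$, and a velocity derivative costs a factor $t^{-1/2}$. Hence
\begin{equation}\label{e:kolm}
\|\Gamma(S_0+\nabla\cdot S_1)\|_{L^s}\lesssim\|S_0\|_{L^1}+\|S_1\|_{L^1},\qquad1\le s\le\tfrac{15}{14}.
\end{equation}
If $\T w\le\bar a:D^2w+S$ and $\zeta\ge0$ is smooth, the product rule gives
\begin{equation}\label{e:product}
(\T-\Delta)(\zeta w)\le\zeta S+w(\T-\Delta)\zeta+S_0+\nabla\cdot S_1,\qquad|S_0|+|S_1|\lesssim(\zeta+|\nabla\zeta|)B|\nabla w|.
\end{equation}
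The same holds with both differential inequalities reversed.

We also need the averaging lemma of DiPerna, Lions and Meyer \cite{DLM}, in the following form. Let $1<q\le2$ and $\phi\in C_c^\infty(\R^3)$. There is $\alpha_0=\alpha_0(q)>0$ such that, if $F,G\in L^q(\R^7)$ and $\T F=(1-\Delta)^{3/2}G$, then
\begin{equation}\label{e:DLM}
\|F_\phi(t,x+y)-F_\phi(t,x)\|_{L^q(\R^4)}\le C_{q,\phi}|y|^{\alpha_0}\big(\|F\|_{L^q}+\|G\|_{L^q}\big).
\end{equation}

\subsection{The local hypothesis}

In Sections \ref{s:local}--\ref{s:critical}, $f$ is a translated and rescaled classical solution, considered on $D_1\times\R^3$. We say that $f$ satisfies $(H_K)$ if, for all $(t,x)\in D_1$,
\[
\|f\|_X\le K,\qquad\int_{|w|\ge1}|w|^{-\sigma}f\dd w\le K,\qquad\bar a[f\one_{\R^3\setminus B_1}]\ge K^{-1}I\ \text{ in }B_1.
\]
By Lemma \ref{l:coeff} and \eqref{e:weak}, the first two conditions imply, for each $(t,x)\in D_1$, $q<\infty$ and $\psi\in C_c^2(B_5)$,
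\begin{equation}\label{e:HK}
\|u\|_{L^q(B_5)}\le C_qK,\qquad\|B^2+\bar c\|_{L^{3/2,\infty}(B_1)}\lesssim K^2,\qquad\Big|\int Q(f,f)\psi\dd v\Big|\lesssim K^2\|\psi\|_{C^2}.
\end{equation}
If $f$ satisfies $(H_K)$ and $Q_r(z_0)\subset Q_1$, then $f^{z_0,r}$ satisfies $(H_{CK\log(2/r)})$, by Lemma \ref{l:coeff}(a).

\section{Local $L^\infty$ estimate}\label{s:local}

For $\frac12\le r<R\le1$, a \emph{cutoff between $Q_r$ and $Q_R$} is a smooth function $0\le\eta\le1$ on $\{t\le0\}$ that equals $1$ in $Q_r$, vanishes outside $Q_R$, and satisfies $|\T\eta|+|\nabla\eta|^2+|D^2\eta|\lesssim(R-r)^{-2}$. In this section, $s_0=\frac{31}{30}$ and $s=\frac{15}{14}$.

\begin{lemma}\label{l:DG}
Assume $(H_K)$. Let $F\ge0$ be bounded and continuous in $Q_1$ and Lipschitz in $v$, and set $N(k,R)=\|F\one_{F>k}\|_{L^{s_0}(Q_R)}$. Suppose that for all $k\in[1,2]$ and $\frac12\le r<R\le1$,
\begin{align}
\T(F-k)_+&\le\bar a:D^2(F-k)_++\bar cF\one_{F>k},\label{e:DG1}\\
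\int_{Q_r\cap\{F>k\}}\frac{|\nabla F|^2}F&\le K(R-r)^{-2}N(k,R)^{61/60}.\label{e:DG2}
\end{align}
If $\int_{Q_1}F\le1$, then $\|F\|_{L^s(Q_{3/4})}\le K^C$. If $\int_{Q_1}F\le K^{-C}$, then $F\le2$ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
Take equally spaced radii $r<r'<r''<R$ and equally spaced levels $k'<k''<k$ in $[1,2]$. Put $L=(R-r)^{-1}$ and $E=Q_{r'}\cap\{F>k''\}$. Apply \eqref{e:product} to $(F-k'')_+$ with a cutoff between $Q_r$ and $Q_{r'}$. By \eqref{e:kolm},
\[
\|(F-k'')_+\|_{L^s(Q_r)}\lesssim L^2\int_E\big(B|\nabla F|+(1+\bar c)F\big)\lesssim L^2\int_E\Big(\frac{|\nabla F|^2}F+(B^2+\bar c)F\Big).
\]
Let $\phi=\eta(\sqrt F-\sqrt{k'})_+$, with $\eta$ a cutoff between $Q_{r'}$ and $Q_{r''}$. On $E$ we have $F\lesssim(k-k')^{-2}\phi^2$. So \eqref{e:hardy} and \eqref{e:HK} give $\int_E(B^2+\bar c)F\lesssim K^2(k-k')^{-2}\int|\nabla\phi|^2$. Using \eqref{e:DG2} at the level $k'$, we obtain
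\begin{equation}\label{e:gain}
\|F\one_{F>k}\|_{L^s(Q_r)}\lesssim\frac{K^3}{(R-r)^4(k-k')^3}\big(N(k',R)+N(k',R)^{61/60}\big).
\end{equation}

Suppose $\int_{Q_1}F\le1$. Interpolation gives $\|F\|_{L^{s_0}(Q_R)}\le\|F\|_{L^s(Q_R)}^{15/31}$, and $\frac{15}{31}\cdot\frac{61}{60}<\frac12$. By \eqref{e:gain} with $k'=1$ and $k=2$, the bounded sequence $Y_n=1+\|F\|_{L^s(Q_{1-2^{-n-2}})}$ satisfies $Y_n\le C^{n+1}K^3Y_{n+1}^{1/2}$. Iterating, we get $Y_0\lesssim K^6$, which is the first claim.

Now let $N_n=N(2-2^{-n},\frac12+2^{-n-2})$. H\"older's inequality gives $N_0\lesssim K^6(\int_{Q_1}F)^{1/s_0-1/s}$. Since $|Q_R\cap\{F>k\}|\le N(k,R)^{s_0}$, H\"older's inequality and \eqref{e:gain} also give $N_{n+1}\le C^{n+1}K^3N_n^{2-s_0/s}$ whenever $N_n\le1$. The exponent is larger than $1$, so $N_n\to0$ if $N_0\le K^{-C}$.
\end{proof}

\begin{proposition}\label{p:eps}
Assume $(H_K)$. Then $\|f\|_{L^s(Q_{3/4})}\le K^C$. If $0<\kappa\le1$ and $\int_{Q_1}f\le\kappa K^{-C}$, then $f\le\kappa$ in $Q_{1/2}$.
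\end{proposition}

\begin{proof}
It suffices to show that, for $0<\kappa\lesssim K$, the function $F=f/\kappa$ satisfies the hypotheses of Lemma \ref{l:DG} with $K^C$ in place of $K$. The first claim then follows by taking $\kappa=CK\ge\int_{Q_1}f$, and the second by using the level $\kappa/2$. Inequality \eqref{e:DG1} follows from \eqref{e:forms} and convexity. We prove \eqref{e:DG2} for $k=1$. The other levels follow upon replacing $\kappa$ by $k\kappa$.

Let $g=(f-\kappa)_+$, $\beta=\log_+(f/\kappa)$ and $h=f\beta-g$. Then $0\le h\le f\beta$ and $\T h=\beta Q(f,f)$, and $g$ has compact support in $v$. Let $\eta$ be a cutoff between $Q_r$ and $Q_R$, let $L=(R-r)^{-1}$, and let $E=Q_R\cap\{f>\kappa\}$. At fixed $(t,x)$, with $E$ standing for its slice,
\[
\int\eta^2\beta\,Q(f,f)\dd v=-\int\eta^2\frac{\bar a\nabla g\cdot\nabla g}f+I_1+I_2+I_3,
\]
where
\[
I_1=\int\eta^2\bar b[g]\cdot\nabla g,\qquad I_2=\int\eta^2\bar b[f\wedge\kappa]\cdot\nabla g,\qquad I_3=-\int\beta(\bar a\nabla g-\bar bf)\cdot\nabla\eta^2.
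\]
Let a star denote evaluation at $w$. Since $\bar b[g]=a*\nabla g$, symmetrization gives
\[
I_1=\iint\eta\eta_*\,a(v-w)\nabla g\cdot\nabla g_*+\frac12\iint(\eta-\eta_*)^2a(v-w)\nabla g\cdot\nabla g_*.
\]
In the first integral, $v,w\in B_1$, and
\[
2\eta\eta_*\,a\nabla g\cdot\nabla g_*\le\eta^2\frac{f_*}f\,a\nabla g\cdot\nabla g+\eta_*^2\frac f{f_*}\,a\nabla g_*\cdot\nabla g_*.
\]
That integral is therefore at most $\int\eta^2f^{-1}\bar a[f\one_{B_1}]\nabla g\cdot\nabla g$. By the last condition in $(H_K)$, the dissipation that remains is at least $K^{-1}\int\eta^2|\nabla g|^2/f$.

In the second integral, we integrate by parts once in $v$ and once in $w$. The kernel $\partial_{v_i}\partial_{w_j}[(\eta-\eta_*)^2a_{ij}]$ is bounded by $CL^2|v-w|^{-\sigma}$, and it vanishes unless $v$ or $w$ lies in the support of $\eta$. So this integral is at most $CL^2\int_Euf$.

An integration by parts and Lemma \ref{l:coeff}(c) give $I_2\lesssim KL\int_Ef$. Finally, using $\bar b=\nabla\cdot\bar a$ and $\nabla(f\beta)=(1+\beta)\nabla g$,
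\begin{align*}
I_3&=-\int(1+2\beta)\,\bar a\nabla g\cdot\nabla\eta^2-\int f\beta\,\bar a:D^2\eta^2\\
&\le\frac1{2K}\int\eta^2\frac{|\nabla g|^2}f+CKL^2\int_E(1+u)^2(1+\beta)^2f.
\end{align*}
We integrate in $(t,x)$ and use $\int\eta^2\T h\ge-CL^2\int_Ef\beta$. This yields
\[
\int_{Q_r}\frac{|\nabla g|^2}f\lesssim K^2L^2\int_E(1+u)^2(1+\beta)^2f.
\]
On $E$ we have $(1+\beta)^2\lesssim F^{1/60}$. Dividing by $\kappa$, and applying H\"older's inequality with $\|(1+u)^2\|_{L^{62}(Q_1)}\lesssim K^2$, we obtain \eqref{e:DG2}.
\end{proof}

\begin{lemma}\label{l:sub}
Assume $(H_K)$. Let $w=H(f)$, where $H:[0,\infty)\to[0,1]$ is Lipschitz, convex and nonincreasing. If $0<\kappa\le1$ and $\int_{Q_1}w\le(\kappa/K)^C$, then $w\le\kappa$ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
Let $F=2w/\kappa$ and $G=(F-k)_+$. Since $\T f\ge\bar a:D^2f$, we have $\T G\le\bar a:D^2G$ and $\T G^2\le\bar a:D^2G^2-2\bar a\nabla G\cdot\nabla G$. Test the latter with the square of a cutoff, and use \eqref{e:ibp} and Young's inequality. This gives
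\[
\int_{Q_r}|\nabla G|^2\lesssim K(R-r)^{-2}\int_{Q_R}(1+u)G^2.
\]
As $G^2\le2\kappa^{-1}F\one_{F>k}$, inequality \eqref{e:DG2} holds with $CK^2/\kappa$ in place of $K$. Now apply Lemma \ref{l:DG}.
\end{proof}

The next proof follows \cite{GI}. We include it because the drift $\bar b$ is unbounded.

\begin{proposition}\label{p:harnack}
Given $K\ge2$ and $\eps\in(0,1)$, there are $n_0\in\mathbb N$ and $c>0$ with the following property. If $f^{0,2^{n_0}}$ satisfies $(H_K)$ and
\[
\big|Q_1\cap\{f\ge\eps\}\cap\{t\le-\eps\}\big|\ge\eps,
\]
then $f\ge c$ in $Q_c$.
\end{proposition}

\begin{proof}
Let $R=2^{n_0-1}\ge2$ and $0<\delta<1/e$. The function $w=\log_+\big((f/\eps+\delta)^{-1}\big)$ satisfies
\[
0\le w\le|\log\delta|,\qquad\T w\le\bar a:D^2w-\bar a\nabla w\cdot\nabla w.
\]
Testing with the square of a cutoff between $Q_R$ and $Q_{2R}$, and using \eqref{e:ibp}, gives $\int_{Q_R}|\nabla w|^2\le C(K,R)|\log\delta|$. So $Z=1-w/|\log\delta|$ takes values in $[0,1]$, equals $1$ where $f\ge\eps$, and satisfies
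\[
\T Z\ge\bar a:D^2Z,\qquad\int_{Q_R}B|\nabla Z|\le C(K,R)|\log\delta|^{-1/2}.
\]

For $-2\le t\le0$, let $\zeta=\frac12(t+2)\xi(x/R^3)\xi(v/R)$. Then $(\T-\Delta)\zeta\ge\frac12\one_{Q_1}-CR^{-2}$. By \eqref{e:product} and \eqref{e:kolm},
\[
Z\ge\zeta Z\ge\tfrac12\Gamma(Z\one_{Q_1})-CR^{-2}-|\mathcal E|,\qquad\|\mathcal E\|_{L^1}\le C(K,R)|\log\delta|^{-1/2}.
\]
Let $r=\sqrt{\eps/2}$. The kernel of $\Gamma$ is bounded below between points of $Q_1\cap\{t\le-\eps\}$ and points of $Q_r$. Hence $\frac12\Gamma(Z\one_{Q_1})\ge2c_0$ in $Q_r$, for some $c_0=c_0(\eps)\in(0,1)$. Fix $n_0$ so that $CR^{-2}\le c_0$. Then $(c_0-Z)_+\le|\mathcal E|$ in $Q_r$.

The function $(c_0-Z)_+$ is a convex nonincreasing function of $f$. If $\delta=\delta(K,\eps)$ is small, Lemma \ref{l:sub}, applied to $f^{0,r}$, gives $Z\ge c_0/2$ in $Q_{r/2}$. This means that $f\ge\eps(\delta^{1-c_0/2}-\delta)>0$ there.
\end{proof}

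\section{H\"older continuity of velocity averages}\label{s:holder}

In this section $\sigma>0$. Let $\chi_j=\chi_0(2^{-j}\,\cdot)$, $j\in\mathbb Z$, be a smooth dyadic partition of unity, with $\chi_0\geq 0$ supported in $\{\frac12\le|w|\le2\}$. For $j\ge2$, define
\[
\bar a_j=\bar a[f\chi_j],\qquad\omega_j=\sup_{|v|\le1}\ \operatorname*{osc}_{D_1}\bar a_j(\cdot,\cdot,v).
\]
Besides $(H_K)$, we assume
\begin{equation}\label{e:osc}
\sum_{j\ge2}\omega_j^{1/2}\le K.
\end{equation}

\begin{proposition}\label{p:holder}
There is $\alpha\in(0,1)$, depending only on $\gamma$, such that $(H_K)$ and \eqref{e:osc} imply
\[
[f_\phi]_{C^\alpha(D_{1/2})}\le K^C\|\phi\|_{C^2}\qquad\text{for all }\phi\in C_c^2(B_{1/4}).
\]
Here the H\"older seminorm is the Euclidean one in $(t,x)$.
\end{proposition}

We first show that $\bar a$ is regular in $x$ on average, in every small box. For $0<\eps<\frac12$, let $\bar a^\eps=\big((1-\xi(\cdot/\eps))a\big)*f$ and
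\[
\Omega_y(t,x)=\sup_{|v|\le1/4}|\bar a^\eps(t,x+y,v)-\bar a^\eps(t,x,v)|.
\]

\begin{lemma}\label{l:box}
Assume $(H_K)$ and \eqref{e:osc}. Let $\mathcal B=(t'-\lambda,t'+\lambda)\times B_\lambda(x')$ be a box whose double lies in $D_1$. If $|y|\le\lambda/2$, then
\[
\fint_{\mathcal B}\Omega_y\lesssim K^2\eps^{-7}(|y|/\lambda)^{\alpha_0/2},\qquad\alpha_0=\alpha_0(p_1).
\]
\end{lemma}

\begin{proof}
Let $R\ge1$ be an integer, $\Phi\in C^2$ be supported in $\overline{B_4}$, and $\mathcal A=R^{-\sigma}\int f\,\Phi(w/R)\dd w$. With $\vartheta=(|y|/\lambda)^{\alpha_0}$, we claim that
\begin{equation}\label{e:av}
\fint_{\mathcal B}|\mathcal A(t,x+y)-\mathcal A(t,x)|\lesssim K^2\|\Phi\|_{C^2}\,\vartheta.
\end{equation}
Split the time interval of $\mathcal B$ into $R$ equal parts. For the part centered at $t''$, set
\[
F(t,x,w)=R^\nu f(t''+\lambda t/R,\ x'+\lambda x,\ Rw),\qquad|t|<2,\ |x|<2.
\]
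Then $\mathcal A$ becomes $F_\Phi$, and $\T F=\lambda R^{-3}Q(F,F)$. Moreover, $F$ satisfies the first two conditions in $(H_K)$. Let $\zeta(t,x)$ be a cutoff equal to $1$ for $|t|\le1$ and $|x|\le\frac32$. Then $\|\zeta\Phi F\|_{L^{p_1}}\lesssim K\|\Phi\|_{C^2}$. Since $p_1'>3$, we have $W^{3,p_1'}\subset C^2$. So the last bound in \eqref{e:HK} shows that $\T(\zeta\Phi F)$ has norm at most $CK^2\|\Phi\|_{C^2}$ in $L^{p_1}_{t,x}W^{-3,p_1}_v$. Now \eqref{e:DLM}, with a fixed weight equal to $1$ on $B_4$, proves \eqref{e:av}.

For $|v|\le\frac12$, write $\bar a^\eps=\bar a_1+\sum_{j\ge2}\bar a_j$, where $\bar a_1$ is the contribution of $f\sum_{j\le1}\chi_j$. Each entry of $\partial_v^\beta\bar a_j(\cdot,\cdot,v)$, $|\beta|\le4$, has the form $\mathcal A$. For $j\ge2$ we have $R=2^j$ and $\|\Phi\|_{C^2}\lesssim1$. For $j=1$ we have $R=1$ and $\|\Phi\|_{C^2}\lesssim\eps^{-7}$. By \eqref{e:av} and the embedding $W^{4,1}(B_{1/2})\subset L^\infty$,
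\[
\fint_{\mathcal B}\Omega_y\lesssim K^2\eps^{-7}\vartheta+\sum_{j\ge2}\min\{\omega_j,K^2\vartheta\}\le K^2\eps^{-7}\vartheta+K\vartheta^{1/2}\sum_{j\ge2}\omega_j^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:holder}]
Let $\|\phi\|_{C^2}\le1$. Put $J=\xi/\int\xi$ and $\tilde J=\nabla\cdot(xJ)$, and write $J_h=h^{-3}J(\cdot/h)$, and similarly $\tilde J_h$. Then $\tilde J_h=-h\,\partial_hJ_h$. We will find $\alpha_1\in(0,1)$ such that
\begin{equation}\label{e:LP}
|f_\phi*_x\tilde J_h|\le K^Ch^{\alpha_1}\qquad\text{in }D_{1/2},\quad0<h\le\tfrac12.
\end{equation}
This is enough. Indeed, it gives $|f_\phi-f_\phi*J_h|\le K^Ch^{\alpha_1}$, while the equation and \eqref{e:HK} give $|\nabla_{t,x}(f_\phi*J_h)|\lesssim K^2/h$. For two points at distance $d\le\frac14$, take $h=\sqrt d$. The proposition follows with $\alpha=\alpha_1/2$.

Since $|f_\phi|\lesssim K$, we need \eqref{e:LP} only for $h\le K^{-C}$. We translate in $(t,x)$ so that the point under consideration is the origin, and write $Q_r[v_0]=Q_r(0,0,v_0)$. The parameters are
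\[
\theta=\delta^7,\qquad\eps=\delta^{60},\qquad r=\eps^M,\qquad h=r^3\theta,
\]
where $M=M(\gamma)\ge2$ is fixed in Step 2. We may assume that $\delta\le K^{-C}$, with $C$ as large as we like.

\smallskip
\emph{Step 1: $f$ is controlled near most trajectories.}
Let $\chi=\xi(\delta^{-11/4}(x-tv))\,\xi(v)$ for $-\delta^2\le t\le0$. Then $\T\chi=0$ and $|\nabla\chi|^2+|D^2\chi|\lesssim\delta^{-3/2}$. Consequently,
\[
|D^2\chi^{10}(v)|+\frac{|\nabla\chi^{10}(v)-\nabla\chi^{10}(w)|}{|v-w|}\lesssim\delta^{-3/2}\big(\chi^8(v)+\chi^8(w)\big).
\]
Considering separately the case $u\le\delta^{-1/2}\chi^2$ and its opposite, we find $u\chi^8\le\delta^{-1/2}\chi^{10}+\delta^2u^5\one_{\chi>0}$. Also $\int_{B_1}fu^5\dd v\lesssim K^6$, and $|x|\le2\delta^2$ on the support of $\chi$. By \eqref{e:weak}, the quantity $I(t)=\iint f\chi^{10}\dd x\dd v$ satisfies
\[
|I'|\lesssim\delta^{-2}I+K^6\delta^{13/2},\qquad I(0)\lesssim K\delta^{33/4}.
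\]
Gr\"onwall's inequality gives $I\lesssim K^6\delta^{33/4}$ on $[-\delta^2,0]$.

If $v_0\in B_{1/4}$, then $\chi=1$ on $Q_\delta[v_0]$. A given point lies in $Q_\delta[v_0]$ only for $v_0$ in a ball of radius $\delta$. Since $|Q_\delta|\approx\delta^{14}$,
\[
\int_{B_{1/4}}\Big(\fint_{Q_\delta[v_0]}f\Big)\dd v_0\lesssim\delta^{-14+3+2}\sup I\lesssim K^6\delta^{-3/4}.
\]
Hence $\fint_{Q_\delta[v_0]}f\le\delta^{-1}$ for all $v_0$ in a set $G_1\subset B_{1/4}$ with $|B_{1/4}\setminus G_1|\le\delta^{1/8}$. For such $v_0$, the rescaling of $f$ to $Q_\delta[v_0]$ satisfies $(H_{CK\log(2/\delta)})$, and its integral over $Q_1$ is at most $C\delta^{\nu-1}$. Proposition \ref{p:eps}, with $\kappa=\delta^{\nu-2}$, gives $f\le\delta^{-2}$ in $Q_{\delta/2}[v_0]$. Splitting the convolutions at distance $\delta/4$, we conclude that for $v_0\in G_1$,
\begin{equation}\label{e:tube}
f\le\delta^{-2},\qquad\delta I\le\bar a\le\delta^{-1}I,\qquad|\bar b|\lesssim\delta^{-2},\qquad|\bar a-\bar a^\eps|\lesssim\delta^{-2}\eps^\nu\le\eps\qquad\text{in }Q_r[v_0].
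\end{equation}

\smallskip
\emph{Step 2: near most trajectories, $\bar a$ is almost a function of time.}
Let $\lambda=r^{5/2}$ and $|y|\le r^3$. Changing variables to $x=tv_0$ gives
\[
\int_{B_{1/4}}\fint_{-r^2}^0\Omega_y(t,tv_0)\dd t\dd v_0=r^{-2}\int_{-r^2}^0|t|^{-3}\int_{|x|<|t|/4}\Omega_y(t,x)\dd x\dd t.
\]
For $|t|\le4\lambda$, we use $\Omega_y\lesssim K\log(1/\eps)$. We cover the rest of the cone, with bounded overlap, by boxes of size $\lambda$, and apply Lemma \ref{l:box}. On each box, $|t|$ varies by a bounded factor. So the integral is at most
\[
CK\log(1/\eps)\,r^{1/2}+CK^2\eps^{-7}r^{\alpha_0/4}\le\eps,
\]
once $M$ is fixed large enough.

Since $|\nabla\bar a^\eps|\lesssim K/\eps$, for $v_0\in G_1$ and $(t,tv_0+y,v)\in Q_r[v_0]$ we have
\[
|\bar a(t,tv_0+y,v)-\bar a(t,tv_0,v_0)|\le C\eps+CKr/\eps+\Omega_y(t,tv_0)\le C\eps+\Omega_y(t,tv_0).
\]
Average over $Q_r[v_0]$, integrate in $v_0$, and apply Chebyshev's inequality. We obtain $G\subset G_1$ with $|B_{1/4}\setminus G|\lesssim\delta^{1/8}$ such that
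\begin{equation}\label{e:frozen}
\fint_{Q_r[v_0]}|\bar a(t,x,v)-\bar a(t,tv_0,v_0)|\dd z\le\eps/\delta\qquad\text{for }v_0\in G.
\end{equation}

\smallskip
\emph{Step 3: comparison with a Gaussian.}
Fix $v_0\in G$. Let
\[
F(t,x,v)=\delta^2f(r^2t,\,r^3x+r^2tv_0,\,v_0+rv),\qquad A(t)=\bar a(r^2t,r^2tv_0,v_0).
\]
By \eqref{e:tube}, $0\le F\le1$ in $Q_1$ and $\delta I\le A\le\delta^{-1}I$. The last form in \eqref{e:forms}, together with \eqref{e:tube} and \eqref{e:frozen}, gives
\[
\T F=A(t):D^2F+\partial_{ij}E_{ij}+\partial_iE_i,\qquad\|E_{ij}\|_{L^1(Q_1)}+\|E_i\|_{L^1(Q_1)}\lesssim\eps/\delta.
\]

Let $\psi$ solve $\T\psi+A(t):D^2\psi=0$ for $-\delta^2\le t<0$, with final data $\psi_0=\tilde J_\theta(x)J_\theta(v)$. Explicitly, $\psi(t,x,v)=\mathbb E\,\psi_0(x-tv+Y_t,\,v+V_t)$, where $(Y_t,V_t)$ is a centered Gaussian vector with covariance
\[
\Sigma_t=2\int_t^0\begin{pmatrix}\tau^2A(\tau)&-\tau A(\tau)\\-\tau A(\tau)&A(\tau)\end{pmatrix}\dd\tau,\qquad c\,\delta|t|^3I\le\Sigma_t\le C\delta I.
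\]
We need three consequences of this formula.
\begin{itemize}
\item The function $\psi$ and its first two $v$-derivatives are bounded by $C\theta^{-8}$.
\item On $(B_1\times B_1)\setminus(B_{1/2}\times B_{1/2})$, they are bounded by $C\theta^{-8}e^{-c/\delta}$.
\item $\|\psi(-\delta^2)\|_{L^1}\lesssim\theta\delta^{-7/2}$. Indeed, $\psi_0$ is $\theta$ times the $x$-divergence of a field with bounded $L^1$ norm, and the derivative can be moved onto the Gaussian.
\end{itemize}
Testing the equation for $F$ with $\xi(x)\xi(v)\psi$ on $[-\delta^2,0]$, we get
\[
\Big|\iint F(0)\psi_0\Big|\lesssim\theta\delta^{-7/2}+\theta^{-8}\delta^{-1}e^{-c/\delta}+\theta^{-8}\eps/\delta\lesssim\delta^3.
\]
In the original variables, this says that
\begin{equation}\label{e:good}
\Big|\iint f(0,x,v)\tilde J_h(x)J_{r\theta}(v-v_0)\dd x\dd v\Big|\lesssim\delta\qquad\text{for }v_0\in G.
\end{equation}

\smallskip
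\emph{Step 4: integration over the trajectories.}
Write $\phi=(\phi\one_G)*J_{r\theta}+\phi'$. By \eqref{e:good}, the first term contributes at most $C\delta$ to $f_\phi*\tilde J_h(0,0)$. The remainder is supported in $B_1$, and
\[
\|\phi'\|_{L^{p_1'}}\lesssim|B_{1/4}\setminus G|^{1/p_1'}+r\theta\lesssim\delta^{1/(8p_1')}.
\]
So it contributes at most $CK\delta^{1/(8p_1')}$. As $h$ is a fixed power of $\delta$, this proves \eqref{e:LP}.
\end{proof}

\section{Local bound at the critical scaling}\label{s:critical}

Let $A(t,x)=\sum_{j\ge2}\bar a_j(t,x,0)$ be the diffusion generated by distant velocities. If $A$ is large, then it dominates the reaction term, even when it is very anisotropic.

\begin{lemma}\label{l:large}
For each $P\ge2$ there is $\Lambda_0>0$ with the following property. Assume $(H_K)$, and suppose that $\|f\|_X\le P$ and $\tr A\ge\Lambda_0$ in $D_1$, and that $\bar a\ge P^{-1}I$ in $Q_1$. Then $f(0)\le C(K,P)$.
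\end{lemma}

\begin{proof}
In $Q_1$ we have $|\nabla\bar a_j|\lesssim P2^{-j}$, so $\bar a\ge A-CPI$. A convex combination with $\bar a\ge P^{-1}I$ gives $\bar a\ge c(P)(A+I)$. Since $A\le\frac12(\tr A)I$, the two largest eigenvalues of $A$ are at least $\frac14\tr A$. Hence $\det(A+I)\ge\Lambda_0^2/16$.

For fixed $(t,x)$, apply \eqref{e:hardy} after the volume-preserving linear change of variables that makes $A+I$ scalar. For $\phi$ supported in $B_1$ and $\Lambda_0$ large, Lemma \ref{l:coeff}(c) gives
\[
\int\bar c\,\phi^2\dd v\le C(P)\Lambda_0^{-2/3}\int\bar a\nabla\phi\cdot\nabla\phi\dd v\le\frac1{16}\int\bar a\nabla\phi\cdot\nabla\phi\dd v.
\]

The function $g=f^4$ satisfies $\T g^2=\bar a:D^2g^2-\frac72\bar a\nabla g\cdot\nabla g+8\bar cg^2$. Let $\eta$ be a cutoff between $Q_{1/2}$ and $Q_1$, and let $\phi=\eta^{13}g$. Testing with $\eta^{26}$ and using \eqref{e:ibp}, we find
\[
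\int\bar a\nabla\phi\cdot\nabla\phi\le8\int\bar c\,\phi^2+C\int(1+u)\eta^{24}f^8.
\]
We absorb the first term on the right. Then \eqref{e:hardy} with $V=f^{2/3}\one_{B_1}$, followed by H\"older's inequality, gives
\[
\int\eta^{26}f^{26/3}\le C(P)\int|\nabla\phi|^2\le C(P)\|1+u\|_{L^{13}(Q_1)}\Big(\int\eta^{26}f^{26/3}\Big)^{12/13}.
\]
Thus $\|f\|_{L^8(Q_{1/2})}\le C(K,P)$, and so $\int_{Q_1}f^{0,r}\le C(K,P)r^{\nu-7/4}$ for $r\le\frac12$. Recall that $\nu\ge2$ and that $f^{0,r}$ satisfies $(H_{CK\log(2/r)})$. Proposition \ref{p:eps} therefore applies to $f^{0,r}$ for some $r=r(K,P)$, and it gives $f(0)\le r^{-\nu}$.
\end{proof}

\begin{theorem}\label{t:local}
Suppose that $f$ satisfies $(H_P)$, and that $\int_{|w|\ge R}|w|^{-\sigma}f\dd w\le P/R$ in $D_1$ for all $R\ge1$. Then $f(0)\le C(\gamma,P)$.
\end{theorem}

\begin{proof}
Constants in this proof depend on $\gamma$ and $P$. Let $f_n=f^{0,2^{-n}}$, and let $\bar a_j^{(n)}$, $A^{(n)}$ and $\omega_j^{(n)}$ be the associated quantities. If $\sigma=0$, set $K_n=P$, and note that $f_n$ satisfies $(H_{K_n})$. If $\sigma>0$, let $K_n$ be the least $K\ge P$ for which $f_n$ satisfies $(H_K)$ and \eqref{e:osc}. Lemma \ref{l:coeff}(a) and the decay assumption give
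\begin{equation}\label{e:crude}
\omega_j^{(n)}\lesssim\min\{1,2^{n-j}\},\qquad K_n\lesssim n+1.
\end{equation}

Fix $n_1\in\mathbb N$. If Lemma \ref{l:large}, or the second part of Proposition \ref{p:eps} with $\kappa=1$, applies to $f_n$ for some $n\le n_1$, then $f(0)\le C(n_1)$. So it suffices to show that, for $n_1$ large in terms of $\gamma$ and $P$, it is impossible to have
\begin{equation}\label{e:bad}
\inf_{D_1}\tr A^{(n)}<\Lambda_0\qquad\text{and}\qquad\int_{Q_1}f_n>K_n^{-C}\qquad\text{for all }n\le n_1.
\end{equation}
Assume \eqref{e:bad}, and let $\bar K=\max_{n\le n_1}K_n$.

\smallskip
\emph{Step 1: $\bar K$ is bounded independently of $n_1$.}
We may assume $\sigma>0$. Let $2\le j\le n-4$ and $h=2^{-j-4}$. A change of variables gives
\[
\bar a_j^{(n)}(t,x,v)=\int a(hv-w)\chi_{-4}(w)\,f_{n-j-4}(h^2t,h^3x,w)\dd w.
\]
For $|v|\le1$, the weight $a(hv-w)\chi_{-4}(w)$ is supported in $B_{1/4}$ and is bounded in $C^2$, uniformly in $j$. Proposition \ref{p:holder} gives $\omega_j^{(n)}\le\bar K^C2^{-2\alpha j}$. We use this bound for $C\log\bar K\le j\le n-4$, and \eqref{e:crude} for all other $j$. The result is
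\[
\sum_j\omega_j^{(n)}\lesssim\sum_j\big(\omega_j^{(n)}\big)^{1/2}\lesssim\log\bar K.
\]
By the first inequality in \eqref{e:bad}, everywhere in $D_1$,
\[
\int_{|w|\ge1}|w|^{-\sigma}f_n\dd w\lesssim1+\tr A^{(n)}\lesssim1+\Lambda_0+\sum_j\omega_j^{(n)}\lesssim\log\bar K.
\]
The other two conditions in $(H_K)$ hold for $f_n$ with $K=P$. Hence $\bar K\lesssim\log\bar K$, and so $\bar K\lesssim1$.

\smallskip
\emph{Step 2: counting scales.}
For $1\le n\le n_1$, we now have $\int_{Q_1}f_n\gtrsim1$. Proposition \ref{p:eps}, applied to $f_{n-1}$, gives $\|f_n\|_{L^{15/14}(Q_1)}\lesssim1$. So a set of measure $O(\eps)$ contributes only $O(\eps^{1/15})$ to $\int_{Q_1}f_n$. It follows that, for some $\eps=\eps(\gamma,P)>0$,
\[
\big|Q_1\cap\{f_n\ge\eps\}\cap\{t\le-\eps\}\big|\ge\eps.
\]
By Proposition \ref{p:harnack}, $f_n\ge c$ in $Q_c$ for $n_0\le n\le n_1$. In particular,
\[
\int_{c2^{-n-1}<|w|<c2^{-n}}|w|^{-\sigma}f(0,0,w)\dd w\gtrsim1.
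\]
These annuli are disjoint, and all but a bounded number of them lie in $\{|w|\ge2^{-n_1}\}$. Therefore
\[
n_1-C\lesssim\int_{|w|\ge2^{-n_1}}|w|^{-\sigma}f(0,0,w)\dd w\le K_{n_1}\lesssim1,
\]
which is false for $n_1$ large.
\end{proof}

\section{Large velocities and lower bounds}\label{s:tails}

From now on, $f$ is as in Theorem \ref{t:strong} or Theorem \ref{t:weak}, so $\|f\|_X\le P$. Constants may depend on the quantities listed in those theorems, and they can be taken nondecreasing in $T$. We start with a short-time estimate. Lower bounds of this form go back to \cite{HST1}.

\begin{lemma}\label{l:short}
There is $t_1\in(0,1]$, depending only on $\gamma,m,\ell,\rho,C_0$, such that for $t\le\min\{T,2t_1\}$,
\[
f\le2C_0\vv^{-m},\qquad f\ge\ell/2\ \text{ for }|v|\le\rho/2.
\]
If $T\ge2t_1$, then $f(t_1,x,v)\gtrsim\exp(-C_1\vv^5)$ for some constant $C_1$, and $f$ has a positive infimum on $[0,T]\times\R^3\times B_{\rho/2}$.
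\end{lemma}

\begin{proof}
We have $u+\bar c\lesssim\|\vv^mf\|_{L^\infty}$. By \eqref{e:linear}, $N(t)=\sup_{[0,t]\times\R^6}\vv^mf$ is continuous and satisfies $N(t)\le C_0e^{CtN(t)}$. This gives the upper bound for short times. The lower bound follows by comparison with $\ell(1-|v|^2/\rho^2-Ct)$.

By \eqref{e:line}, it follows that $c\vv^{-3}I\le\bar a\le CI$ for $t\le t_1$. Let $\underline f=\frac\ell2\exp(-C_1|v|^5/t)$. For $|v|\ge\rho/2$ and $C_1$ large,
\[
\bar a:D^2\underline f\ge\big(cC_1^2t^{-2}|v|^5-CC_1t^{-1}|v|^3\big)\underline f\ge C_1t^{-2}|v|^5\underline f=\T\underline f.
\]
Comparison in $\{|v|\ge\rho/2\}$ gives the bound at time $t_1$, after renaming $C_1$.

Finally, for $t\geq t_1$, the function $c\exp\big(-(C_1+t)\vv^5-C't\big)$ is a subsolution if $C'$ is large in terms of $\sup u$. This proves the last, purely qualitative, statement.
\end{proof}

We may now assume $T\ge2t_1$. Fix $r_0=\min\{\rho/4,\sqrt{t_1}\}$, so that $Q_{r_0}(z_0)\subset\{t\ge t_1\}$ whenever $t_0\ge2t_1$. Let $\Psi(v)=\vv^{m-8}$ in the setting of Theorem \ref{t:strong}, and $\Psi(v)=\exp(\vv^{1/2})$ in the setting of Theorem \ref{t:weak}.

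\begin{lemma}\label{l:moment}
If $t_0\in[2t_1,T]$, then $\int_{Q_{r_0}(z_0)}f\lesssim1/\Psi(v_0)$.
\end{lemma}

\begin{proof}
Let $\psi=\Psi(v)\vv^4(\vv^2+|x-x_0|^2)^{-2}$. Then $|\T\psi|\lesssim\psi$, and $|D^2\psi(x,w)|\lesssim\psi(x,v)/\vv$ whenever $|w|\le|v|$. The qualitative decay of $f$ allows us to use $\psi$ as a test function. (In the exponential case, this decay comes from \eqref{e:linear}.) By \eqref{e:weak} and symmetry,
\[
\Big|\int Q(f,f)\psi\dd v\Big|\lesssim\int\frac{f(v)\psi(x,v)}{\vv}\int_{|w|\le|v|}\frac{f(w)}{|v-w|^\sigma}\dd w\dd v.
\]
If $\sigma=0$, the inner integral is at most $P$. If $\sigma>0$ and $n\le\vv<n+1$, it is at most $u_{e^{-n}}(v)+Cn$, by Lemma \ref{l:coeff}(a). By Lemma \ref{l:coeff}(d), the terms $u_{e^{-n}}$ contribute at most
\[
C\langle x-x_0\rangle^{-4}\sum_{n\ge1}n^4e^{-cn}\sup_{\vv\le n+1}\Psi\lesssim\langle x-x_0\rangle^{-4}.
\]
Hence $\frac{\mathrm d}{\mathrm dt}\iint f\psi\lesssim1+\iint f\psi$. Since $\iint f_{\rm in}\psi\lesssim1$, we get $\iint f\psi\lesssim1$ on $[0,T]$. To conclude, note that $\psi\gtrsim\Psi(v_0)$ on $Q_{r_0}(z_0)$.
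\end{proof}

For the lower bound we use the finite quantity
\[
\Lambda=1+\sup_{[0,T]\times\R^3}\int_{|w|\ge1}|w|^{-\sigma}f\dd w.
\]
The next inequality is in the spirit of the $\eps$-Poincar\'e inequality of \cite{GG}, but it requires no lower bound on $\bar a$. The velocities that make $u$ large also produce the ellipticity that is needed.

\begin{lemma}\label{l:poincare}
For each $(t,x)$, each $\eps\in(0,1)$ and each $\phi\in C_c^1(\R^3)$,
\[
\int\vv^3u\,\phi^2\le\eps\int\bar a\nabla\phi\cdot\nabla\phi+C_\eps\int(\Lambda\vv^3+\vv^4)\phi^2.
\]
\end{lemma}

\begin{proof}
If $\sigma=0$, then $u\le P$ and there is nothing to prove. Let $\sigma>0$. For $j\ge1$, let $r=2^{-j}$ and $E_j=\{v:\int_{B_r(v)}f>j^{-2}r^\sigma\}$. By Lemma \ref{l:coeff}(a), for any $j_0\ge1$,
\[
u(v)\lesssim\Lambda+\log\vv+j_0+\sum_{j>j_0}\one_{E_j}(v).
\]
Choose $j_0\approx\log(2\vv/\eps)$ so that $\vv^3\le\eps2^{j/4}$ for $j>j_0$. Then
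\[
\vv^3u\le C_\eps(\Lambda\vv^3+\vv^4)+C\eps\sum_j2^{j/4}\one_{E_j}.
\]
After renaming $\eps$, it therefore suffices to prove
\begin{equation}\label{e:Ej}
\int_{E_j}\phi^2\lesssim j^C2^{-j/2}\int\big(\bar a\nabla\phi\cdot\nabla\phi+\phi^2\big).
\end{equation}

Take a maximal family of disjoint balls $B_r(v_i)$ centered in $E_j$. The balls $B_{2r}(v_i)$ cover $E_j$. If the family contains $n$ balls, Lemma \ref{l:coeff}(a) gives $nj^{-2}r^\sigma\lesssim(nr^3)^{\sigma/3}$, so $n\lesssim j^C$. The same lemma shows that the part of $B_r(v_i)$ within distance $cj^{-3/\sigma}r$ of any line carries less than half of the mass $j^{-2}r^\sigma$. Let $D=2^{j/2}$. By \eqref{e:line} and the identity $\gamma+2+\sigma=0$,
\[
\bar a\gtrsim j^{-C}D^{-3}I\qquad\text{in }B_{2Dr}(v_i).
\]
H\"older's inequality and Sobolev's inequality in this ball give
\[
\int_{B_{2r}(v_i)}\phi^2\lesssim r^2\int_{B_{2Dr}(v_i)}|\nabla\phi|^2+D^{-2}\int\phi^2\lesssim j^C2^{-j/2}\int\bar a\nabla\phi\cdot\nabla\phi+2^{-j}\int\phi^2.
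\]
Summing over $i$ proves \eqref{e:Ej}.
\end{proof}

\begin{lemma}\label{l:negative}
If $q\ge1$, $t_0\in[2t_1,T]$ and $|v_0|\le\rho/2$, then $\int_{Q_{r_0}(z_0)}f^{-q}\le C_q\exp(C_q\Lambda^{5/2})$.
\end{lemma}

\begin{proof}
For $\eps>0$, the function $W=(f+\eps)^{-q}$ satisfies $\T W\le\bar a:D^2W-W^{-1}\bar a\nabla W\cdot\nabla W$. Define
\[
\Phi=(C_1+1+t)\vv^5+C_2\Lambda^{5/2}(t-t_1),\qquad\psi=e^{-q\Phi}\langle x-x_0\rangle^{-4},\qquad Z=W\psi.
\]
We test the inequality for $W$ with $\psi$. To justify this, first multiply $\psi$ by $\xi^2(x/R)\xi^2(v/R)$. The resulting errors vanish as $R\to\infty$, because $W$ and $\bar a$ are bounded. By \eqref{e:ibp} and the identity $-D^2\psi=q\psi D^2\Phi-\psi^{-1}\nabla\psi\otimes\nabla\psi$, completing the square gives
\[
\frac{\mathrm d}{\mathrm dt}\iint Z\le\iint\big(-q\,\partial_t\Phi+4|v|+q\,\bar a:D^2\Phi\big)Z-4\iint\bar a\nabla\sqrt Z\cdot\nabla\sqrt Z.
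\]
Since $|\bar a:D^2\Phi|\lesssim\vv^3u$, Lemma \ref{l:poincare} bounds the right side by
\[
\iint\big(-q\vv^5-qC_2\Lambda^{5/2}+C_q\Lambda\vv^3+C_q\vv^4\big)Z.
\]
By Young's inequality, this is nonpositive if $C_2$ is large, independently of $\Lambda$ and $\eps$. Lemma \ref{l:short} gives $\iint Z(t_1)\le C_q$. Therefore $\iint Z(t)\le C_q$ on $[t_1,T]$. Finally, $\psi\ge C_q^{-1}\exp(-C_q\Lambda^{5/2})$ on $Q_{r_0}(z_0)$, and we let $\eps\to0$.
\end{proof}

\section{Global $L^\infty$ estimate}\label{s:global}

\begin{proof}[Proof of Theorems \ref{t:strong} and \ref{t:weak}]
By Lemma \ref{l:short}, the quantity
\[
\Theta=2+\Lambda+\sup_{[0,T]\times\R^3\times B_{\rho/2}}\frac1f
\]
is finite, and only times $t_0\ge2t_1$ need to be considered. We first bound $\Theta$.

The set $B_{\rho/2}\setminus B_{r_0}(v_0)$ occupies at least $\frac78$ of $B_{\rho/2}$. So \eqref{e:line} gives $\bar a[f\one_{\R^3\setminus B_{r_0}(v_0)}]\gtrsim\Theta^{-1}\langle v_0\rangle^{-3}I$ in $B_{r_0}(v_0)$. Together with Lemma \ref{l:coeff}(a), this shows that
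\begin{equation}\label{e:Kglobal}
f^{z_0,r_0}\text{ satisfies }(H_K)\text{ with }K=C\Theta\langle v_0\rangle^3.
\end{equation}
Below, $C_*\ge1$ is an exponent that depends only on $\gamma$.

\smallskip
\emph{Step 1: large velocities.}
By \eqref{e:Kglobal}, Lemma \ref{l:moment} and Proposition \ref{p:eps}, we have $f(z_0)\le\langle v_0\rangle^{-4}$ whenever $\Psi(v_0)\ge C(\Theta\langle v_0\rangle)^{C_*}$. We require $m\ge2C_*+8$. Then
\begin{equation}\label{e:tail}
f\lesssim\vv^{-4}\qquad\text{for }|v|\ge R,
\end{equation}
where $R=C\Theta$ in Theorem \ref{t:strong}, and $R=C\log^2\Theta$ in Theorem \ref{t:weak}.

In the first case, H\"older's inequality on $\{1\le|w|\le R\}$ gives $\Lambda\lesssim(\log R)^{\sigma/3}$. In the second case, Lemma \ref{l:coeff}(a) gives $\Lambda\lesssim\log R$. In both cases,
\begin{equation}\label{e:Lambda}
\Lambda\lesssim(\log\Theta)^{1/3}.
\end{equation}

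\smallskip
\emph{Step 2: small velocities.}
Let $|v_0|\le\rho/2$ and $w=(1-f/\kappa)_+$. By Lemma \ref{l:negative},
\[
\int_{Q_{r_0}(z_0)}w\le C_q\kappa^q\exp(C_q\Lambda^{5/2}).
\]
By \eqref{e:Kglobal} and Lemma \ref{l:sub}, we have $w(z_0)\le\frac12$ if this integral is at most $c\,\Theta^{-C_*}$. Choosing $q=4C_*$, we can therefore take $\kappa=c\,\Theta^{-1/4}\exp(-C\Lambda^{5/2})$ and conclude that $f(z_0)\ge\kappa/2$. In view of \eqref{e:Lambda},
\[
\Theta\lesssim\Theta^{1/4}\exp\big(C(\log\Theta)^{5/6}\big).
\]
Hence $\Theta\lesssim1$ and $R\lesssim1$.

\smallskip
\emph{Step 3: conclusion.}
Let $|v_0|\le R$. By \eqref{e:Kglobal} and \eqref{e:tail}, $f^{z_0,r_0}$ satisfies the hypotheses of Theorem \ref{t:local}, with a constant independent of $z_0$. So $f(z_0)\lesssim1$. Together with \eqref{e:tail}, this gives $f\lesssim\vv^{-4}$ everywhere. It follows that $u+\bar c\lesssim1$, and \eqref{e:linear} gives $f\lesssim\vv^{-m}$.
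\end{proof}

The last argument adapts an observation of Barker and Prange \cite{BP2} for the Navier--Stokes equations.

\begin{proof}[Proof of Corollary \ref{c:super}]
We may assume $P\ge1$. Let $L\ge\max\{1,C_0\}$ be a constant for which Theorem \ref{t:strong} holds with $2P$ in place of $P$, on all intervals $[0,t]$ with $t\le T$. Choose $\eps\in(0,\frac12)$ such that $(2L)^\eps\le2$. If $f\le2L$ on $[0,t]$, then
\[
\int f^p\dd v\le(2L)^\eps P^{p-\eps}\le(2P)^p
\]
on that interval, so in fact $f\le L\vv^{-m}$ there. By \eqref{e:linear}, the supremum of $f$ over $[0,t]\times\R^6$ is continuous in $t$. The bound therefore holds up to time $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDL} R. Alonso, V. Bagland, L. Desvillettes, and B. Lods. A priori estimates for solutions to Landau equation under Prodi--Serrin like criteria. arXiv:2306.15729.

\bibitem{BP1} T. Barker and C. Prange. Quantitative regularity for the Navier--Stokes equations via spatial concentration. \emph{Comm. Math. Phys.}, 385, 2021.

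\bibitem{BP2} T. Barker and C. Prange. Mild criticality breaking for the Navier--Stokes equations. \emph{J. Math. Fluid Mech.}, 23, 2021.

\bibitem{BCG} J. Bedrossian, J. Chen, M. P. Gualdani, S. Ji, V. Vicol, and J. Yang. Finite time singularities in the Landau equation with very hard potentials. arXiv:2602.05981.

\bibitem{DLM} R. J. DiPerna, P.-L. Lions, and Y. Meyer. $L^p$ regularity of velocity averages. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 8:271--287, 1991.

\bibitem{ESS} L. Escauriaza, G. Seregin, and V. \v Sver\'ak. $L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness. \emph{Russian Math. Surveys}, 58, 2003.

\bibitem{GGL} W. Golding, M. Gualdani, and A. Loher. Global smooth solutions to the Landau--Coulomb equation in $L^{3/2}$. \emph{Arch. Ration. Mech. Anal.}, 2025.

\bibitem{GH} W. Golding and C. Henderson. On hydrodynamic implosions and the Landau--Coulomb equation. arXiv:2511.03033.

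\bibitem{GHS} W. Golding, C. Henderson, and L. Silvestre. Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations. arXiv:2605.20426.

\bibitem{GGIV} F. Golse, M. P. Gualdani, C. Imbert, and A. Vasseur. Partial regularity in time for the space homogeneous Landau equation with Coulomb potential. arXiv:1906.02841.

\bibitem{GIJV} F. Golse, C. Imbert, S. Ji, and A. Vasseur. Local regularity for the space-homogeneous Landau equation with very soft potentials. arXiv:2206.05155.

\bibitem{GG} M. Gualdani and N. Guillen. On $A_p$ weights and the Landau equation. arXiv:1708.00067.

\bibitem{GI} J. Guerand and C. Imbert. Log-transform and the weak Harnack inequality for kinetic Fokker--Planck equations. \emph{J. Inst. Math. Jussieu}, 22, 2023.

\bibitem{GS} N. Guillen and L. Silvestre. The Landau equation does not blow up. arXiv:2311.09420.

\bibitem{Guo} Y. Guo. The Landau equation in a periodic box. \emph{Comm. Math. Phys.}, 231, 2002.

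\bibitem{HST1} C. Henderson, S. Snelson, and A. Tarfulea. Local existence, lower mass bounds, and a new continuation criterion for the Landau equation. arXiv:1712.07111.

\bibitem{HST2} C. Henderson, S. Snelson, and A. Tarfulea. Local solutions of the Landau equation with rough, slowly decaying initial data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37, 2020.

\bibitem{PP} A. Pascucci and S. Polidoro. The Moser's iterative method for a class of ultraparabolic equations. \emph{Commun. Contemp. Math.}, 6, 2004.

\bibitem{SS} S. Snelson and C. Solomon. A continuation criterion for the Landau equation with very soft and Coulomb potentials. arXiv:2309.15690.

\bibitem{Tao} T. Tao. Quantitative bounds for critically bounded solutions to the Navier--Stokes equations. \emph{Proc. Sympos. Pure Math.}, 104, 2021.

\end{thebibliography}

\end{document}
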